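\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Lebesgue Constants for Kernel Interpolation:\\ Arbitrary Order and Domains with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the Lebesgue constant for interpolation by kernels that invert an elliptic pseudodifferential operator with the principal symbol of $(-\Delta)^s$, for any real $s>d/2$. The class contains the Sobolev kernels on compact manifolds, as well as the Mat\'ern kernels and surface splines of all orders. The data sites need only fill a subdomain $\Omega$. For quasi-uniform sites the Lebesgue constant is uniformly bounded if $\Omega$ is the whole manifold, if $\Omega$ has $C^1$ boundary, or if $\Omega$ is Lipschitz and $d\le 3$.

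The restriction on the dimension is necessary. On Lipschitz domains with $d\ge4$ the Lebesgue constant is $o(h^{-(d-3)/2})$, where $h$ is the mesh norm, and convex examples show that no smaller exponent serves for all such domains.
\end{abstract}

\section{Introduction}

Kernel interpolation is a standard way to recover a function from scattered samples. Given a finite set $\Xi$ in a region $\Omega$ of a $d$-dimensional manifold, one matches the data by a combination of the functions $\kappa(\cdot,\xi)$, $\xi\in\Xi$. The result can be written $I_\Xi f=\sum_{\xi}f(\xi)\chi_\xi$, where the $\chi_\xi$ are the Lagrange functions. The factor by which an error in the data can be amplified is the Lebesgue constant
\[
L(\Xi):=\sup_{x\in\Omega}\sum_{\xi\in\Xi}|\chi_\xi(x)|.
\]

Hangelbroek, Narcowich and Ward \cite{HNW} proved that $L$ is bounded in terms of the mesh ratio $\rho$ when $\Omega$ is a compact manifold $\M$ without boundary and $\kappa$ is the reproducing kernel of $W_2^m(\M)$, with $m>d/2$ an integer. If the constants are tracked, their proof gives $L\le C\rho^{m+d/2}$. They later extended the theorem to polyharmonic kernels \cite{HNW2}. There are related results for surface splines with nonuniform data \cite{Hang} and for Mat\'ern kernels on infinite grids \cite{Bej}.

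The theorems of \cite{HNW,HNW2} have two restrictions. The kernel must invert a \emph{differential} operator, which excludes, for instance, $e^{-|x|}$ and $(1+|x|)e^{-|x|}$ in the plane. Also, the data may not end at a \emph{boundary}. Localization of the Lagrange functions deteriorates there, and in \cite{HNRW} the difficulty is avoided by adding centers outside $\Omega$. For a fixed kernel and scattered data on a bounded domain, the best estimate known to us is $L=O(h^{-d/2})$, where $h$ is the mesh norm. It is due to De Marchi and Schaback \cite{DS}, whose experiments suggested that $L$ is in fact bounded.

In this paper both restrictions are removed. For every real $s>d/2$ and every kernel in the family of Section~\ref{kernels}, we show in Theorem~\ref{main} that
\[
L\le C\rho^{s}
\]
if $\Omega=\M$, if $\partial\Omega$ is $C^1$, or if $\Omega$ is Lipschitz and $d\le3$. In particular, this covers all Mat\'ern kernels and surface splines on balls in any dimension, and on squares and cubes in $\R^2$ and $\R^3$. In the setting of \cite{HNW} it lowers the power of $\rho$ by $d/2$.

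For Lipschitz domains with $d\ge4$ we obtain $L\le C\rho^sh^{-(d-3)/2+\varepsilon}$, with $\varepsilon>0$ depending on the domain. The growth is real. Theorem~\ref{counter} gives, for each $\varepsilon>0$, a convex domain and quasi-uniform sets on which surface spline interpolation has $L\ge h^{-(d-3)/2+\varepsilon}$. Thus the boundedness observed in \cite{DS} holds on all Lipschitz domains, for all our kernels, exactly when $d\le3$.

The argument also improves the uniform error estimates. For surface splines of integer order $m$ on a smooth domain, Johnson proved that smooth functions are interpolated with error $O(h^{m-(d-1)/2})$ \cite{J2}, and that on the ball the order cannot exceed $m$ \cite{J1}. Corollary~\ref{error} gives every order less than $m$.

\subsection{Methodology}

The proof in \cite{HNW}, which builds on work of Matveev \cite{Mat}, compares a Lagrange function with its product by a cutoff and splits the energy over annuli. A nonlocal energy does not split in this way. We keep the cutoffs but estimate their commutators with the operator, and this settles the case $\Omega=\M$.

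When there is a boundary we add sites outside $\Omega$, as in \cite{HNRW}, but only as a device in the proof. The effect of removing them again is expressed by a discrete Green's function. On scales much larger than $h$, this behaves like a solution of the Dirichlet problem for $(-\Delta)^s$ in the \emph{complement} of $\Omega$. We need two estimates for it.

The first says that it is small in a thin layer along $\partial\Omega$. This rests on Savar\'e's difference quotient method \cite{Sav}, which was applied to fractional orders $s<1$ in \cite{BN}, together with Johnson's idea \cite{J2} of turning half a derivative of extra regularity into a factor $h^{1/2}$. The second says that it decays away from its pole. We reduce this to a Liouville theorem by compactness, in the manner of \cite{AL,Ser}.

The dividing line between $d=3$ and $d=4$ has a known counterpart. Pipher and Verchota found it for the Agmon--Miranda maximum principle for biharmonic and polyharmonic functions in Lipschitz domains \cite{PV1,PV2}. For differential operators, the critical exponent in our Liouville theorem and the special role of thin cones are known from their work and from that of Kozlov, Maz'ya, Nazarov and Plamenevskii; see \cite{KMR}. Since we need all real orders, we give independent proofs.

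\subsection{Outline}

Section~\ref{operators} describes the operators. Section~\ref{sobolev} contains a zeros lemma, the family of kernels, and the local estimates. The Liouville theorem is proved in Section~\ref{model}. Section~\ref{lagrange} treats the Lagrange functions and ends with the main theorem. The example in dimension $d\ge4$ occupies Section~\ref{example}.

\subsection{Notation}

$\M$ is a compact, connected $C^\infty$ Riemannian manifold of dimension $d$ without boundary, and $s>d/2$ is real. Functions are real valued. We write $\bb(z,r)$ for geodesic balls and $B_r$ for the ball of radius $r$ about $0\in\R^d$. On either space $\|u\|_\sigma=\|(1-\Delta)^{\sigma/2}u\|_{L_2}$ is the norm of $H^\sigma$, and $\ip\cdot\cdot$ extends the $L_2$ pairing. On $\R^d$ we also use $|u|_s=\|(-\Delta)^{s/2}u\|_0$ and the translations $T_eu=u(\cdot-e)$. Elements of $H^s$ are continuous, and for a closed set $E$ we put $V_E=\{u\in H^s:u|_E=0\}$.

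Given normal coordinates at $z$, we write $u_{z,r}(y)=u(\Exp_z(ry))$. The local size of a function is measured by
\[
M(u;z,r)=r^{-d/2}\|u\|_{L_2(\bb(z,r))},\qquad N(u;z,r)=\sup_{R\ge r}(r/R)^sM(u;z,R).
\]

A \emph{$\Lambda$-subgraph} is a set $E=\{(y',y_d)\in\R^d:y_d\le\varphi(y')\}$, where $\varphi(0)=0$ and $\varphi$ has Lipschitz constant at most $\Lambda$. A nonempty open set $\Omega\subset\M$ is \emph{$\Lambda$-Lipschitz} if there is $r_\Omega>0$ such that, for each $z\in\partial\Omega$ and in suitable normal coordinates at $z$, $\Omega$ agrees in $B_{r_\Omega}$ with the interior of a $\Lambda$-subgraph. We always assume this for some $\Lambda$, and we allow $\Omega=\M$. A $C^1$ domain is $\Lambda$-Lipschitz for every $\Lambda>0$.

The set $\Xi\subset\overline\Omega$ is finite. Its mesh norm $\sup_{x\in\Omega}\dist(x,\Xi)$ is at most $h$, and distinct sites are at least $2q$ apart, where $q\le h$. We set $\rho=h/q$ and always assume $h\le h_0$. The constants $h_0,c,C$ do not depend on $\Xi$, $h$ or $q$. Finally,
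\[
\lambda_0:=s-\frac{d-1}2 .
\]

\section{Elliptic Operators on $\M$}\label{operators}

\subsection{Background}

We use only basic facts about pseudodifferential operators \cite[\S18.1]{Hor}. An operator with symbol in $S^\mu_{1,0}$ maps $H^\sigma$ to $H^{\sigma-\mu}$, and its commutator with a smooth cutoff has order $\mu-1$. Its kernel is smooth off the diagonal, and for $\mu>0$ the derivatives of order $k$ of the kernel are $O(|x-y|^{-d-\mu-k})$. Each of these bounds involves finitely many seminorms of the symbol and of the cutoff. On $\M$, the inverse of an invertible classical elliptic operator is again classical and elliptic.

Throughout the paper, \emph{$A$ is a real, symmetric, nonnegative, classical pseudodifferential operator on $\M$ with principal symbol $|\omega|^{2s}$}, the length being that of the metric. We put $a(u,v)=\ip{Au}v$. The null space $\Pi$ of $A$ is finite dimensional and consists of smooth functions. \emph{We assume that no nonzero element of $\Pi$ vanishes on $\Omega$.} By ellipticity $a(u,u)^{1/2}$ is equivalent to the norm of $H^s/\Pi$, and so
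\begin{equation}\label{garding}
\|u\|_s^2\le C\bigl(a(u,u)+\|u\|_{L_2(\Omega)}^2\bigr).
\end{equation}
If $u$ and $v$ have disjoint supports, then
\begin{equation}\label{offdiag}
|a(u,v)|\le C\iint|u(x)|\,|v(y)|\dist(x,y)^{-d-2s}\,dx\,dy .
\end{equation}

\subsection{Rescaling}

\begin{lemma}\label{rescale}
For each $J\ge1$ there is $r_J>0$ such that, for $z\in\M$ and $r\le r_J$, there is a symmetric operator $P=P_{z,r}$ on $\R^d$ with the following properties, uniformly in $z$ and $r$.
\begin{enumerate}
\item[(a)] The symbol of $P$ is bounded in $S^{2s}_{1,0}$, and $\ip{Pf}f\ge c\|f\|_s^2$ for $f\in H^s(\R^d)$.
\item[(b)] If $u,v$ are supported in $\bb(z,Jr)$, then $a(u,v)=r^{d-2s}\ip{Pu_{z,r}}{v_{z,r}}$ and $\|u\|_s\sim r^{d/2-s}\|u_{z,r}\|_s$.
\item[(c)] If $f\in C_c^\infty(B_J)$, then $Pf\to(-\Delta)^sf$ uniformly on $B_J$ as $r\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be supported in $\bb(z,2Jr)$. Then $\|u\|_s^2\sim r^d\|u_{z,r}\|_0^2+r^{d-2s}|u_{z,r}|_s^2$, and $\|u_{z,r}\|_0\le C|u_{z,r}|_s$ by Poincar\'e's inequality. This gives the norm equivalence in (b). It also gives $\|u\|_0\le Cr^s\|u\|_s$, so that $a(u,u)\sim\|u\|_s^2$ for small $r$.

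In normal coordinates at $z$, with the volume density absorbed, the form $a$ is given near $0$ by a symbol $p_z$. These symbols are bounded in $S^{2s}_{1,0}$ and have principal part $|\omega|^{2s}$ at $y=0$. The rescaled symbol $p(y,\omega)=r^{2s}p_z(ry,\omega/r)$ therefore satisfies, for $|y|\le2J$,
\[
|\partial_y^\alpha\partial_\omega^\beta p|\le C_{\alpha\beta}(r+|\omega|)^{2s-|\beta|},\qquad
\bigl|p-|\omega|^{2s}\bigr|\le Cr(1+|\omega|)^{2s}.
\]
Split $p$ by a fixed cutoff in $\omega$. The part supported in $|\omega|\ge1$ is bounded in $S^{2s}_{1,0}$, and the part supported in $|\omega|\le2$ has a kernel that is bounded in $C^\infty$. Take $\psi\in C_c^\infty(B_{2J})$ equal to $1$ on $B_J$ and put
\[
P=\psi\,p(y,D)\,\psi+(1-\psi)(1-\Delta)^s(1-\psi).
\]
Then $\ip{Pf}f\ge c\|\psi f\|_s^2+\|(1-\psi)f\|_s^2$, and (a)--(c) follow.
\end{proof}

Unless we say otherwise, $J=10$. We refer to $A=(-\Delta)^s$ on $\R^d$ as the \emph{model case}. There \eqref{offdiag} holds, and the lemma holds for all $r>0$, with $p=|\omega|^{2s}$ and with $|u|_s$ in place of $\|u\|_s$ in (b).

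\section{Sobolev Estimates for Functions with Scattered Zeros}\label{sobolev}

\subsection{A zeros lemma}

The following is a variant of the estimates in \cite{NWW}.

\begin{lemma}\label{zeros}
Let $r\ge h$ and let $Z\subset\overline\Omega$ be $r$-separated. For $u\in V_\Xi$,
\begin{equation}\label{z1}
\sum_{z\in Z}\ \sup_{\bb(z,4r)}|u|^2\le Cr^{2s-d}\|u\|_s^2 .
\end{equation}
In particular,
\begin{equation}\label{z2}
\|u\|_{L_2(\Omega)}\le Ch^s\|u\|_s .
\end{equation}
\end{lemma}

\begin{proof}
For $r$ bounded below, \eqref{z1} is the Sobolev embedding. For small $r$ we work in a fixed finite atlas. Let $B$ be a coordinate ball of radius $Kr$ about $z$. It contains a ball of radius $cKr$ lying in $\Omega$. If the constant $K$ is large, then $B\supset\bb(z,4r)$, and Markov's inequality on the smaller ball shows that $\sup_B|p|\le C\max_{\Xi\cap B}|p|$ for polynomials $p$ of degree less than $s$.

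By the Bramble--Hilbert lemma for real orders \cite{DuS} and the Sobolev embedding, some such $p$ satisfies $\sup_B|u-p|\le Cr^{s-d/2}|u|_{H^s(B)}$, where $|u|_{H^s(B)}$ is the Sobolev--Slobodeckij seminorm. As $u|_\Xi=0$, the same bound holds for $p$, and hence for $u$. The balls $B$ have bounded overlap, so squaring and summing gives \eqref{z1}. For \eqref{z2}, take $r=h$ and $Z$ maximal.
\end{proof}

By \eqref{garding} and \eqref{z2}, if $h_0$ is small then
\begin{equation}\label{coercive}
a(u,u)\ge c\|u\|_s^2\qquad(u\in V_\Xi).
\end{equation}
The constants in \eqref{z1}--\eqref{coercive} are uniform over domains that have the same $\Lambda$ and $r_\Omega$ and contain a fixed open set on which no nonzero element of $\Pi$ vanishes.

\subsection{The family of kernels}\label{kernels}

Define
\[
S_\Xi=\{u\in H^s:a(u,v)=0\text{ for all }v\in V_\Xi\}=\{u\in H^s:Au\in\operatorname{span}_{\xi\in\Xi}\delta_\xi\}.
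\]
By \eqref{coercive}, any data on $\Xi$ have exactly one interpolant $I_\Xi f\in S_\Xi$. The Lagrange function $\chi_\xi$ interpolates the value $1$ at $\xi$ and $0$ at the other sites. If $\Pi=\{0\}$, then $S_\Xi$ is spanned by the functions $\kappa(\cdot,\xi)$, where $\kappa$ is the kernel of $A^{-1}$.

One may also start from the kernel. Let $\kappa$ be the kernel of a real symmetric classical operator $\mathcal K$ with principal symbol $|\omega|^{-2s}$. Suppose that $\ip{\mathcal Kf}f>0$ for all smooth $f\ne0$ orthogonal to a finite dimensional space $\Pi\subset C^\infty(\M)$. If $Q$ is the $L_2$ projector onto $\Pi$, then
\[
A=\bigl((1-Q)\mathcal K(1-Q)+Q\bigr)^{-1}-Q
\]
is an operator of our type with null space $\Pi$, and $A\mathcal K\mu=\mu$ whenever $\mu\perp\Pi$. Hence $S_\Xi$ is the usual space
\[
\Bigl\{\sum_\xi c_\xi\kappa(\cdot,\xi)+p\ :\ p\in\Pi,\ \sum_\xi c_\xi\delta_\xi\perp\Pi\Bigr\}.
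\]

\paragraph{Kernels on manifolds} The choice $A=\sum_{k\le m}(\nabla^k)^*\nabla^k$ gives the kernels of \cite{HNW}. The choice $A=(1-\Delta)^s$ gives the intrinsic Mat\'ern kernels of all real orders.

\paragraph{Kernels on $\R^d$} Let $\pi_n$ denote the polynomials of degree at most $n$. Let $\phi$ be either a Mat\'ern kernel, $\widehat\phi=(\alpha^2+|\omega|^2)^{-s}$, with no polynomial part, or a surface spline, $\widehat\phi=|\omega|^{-2s}$ for $\omega\neq0$, with polynomial part $\pi_n$, $n+1>s-d/2$. The latter is a multiple of $|x|^{2s-d}$, or of $|x|^{2s-d}\log|x|$ when $2s-d$ is an even integer.

Given a bounded $\Omega\subset\R^d$, let $\M$ be a large flat torus. Choose smooth functions with $\psi^2+\tilde\psi^2=1$, where $\psi$ is supported inside the fundamental cube and equals $1$ on a ball containing $\overline\Omega$. With $\kappa_0$ the kernel of $(1-\Delta)^{-s}$ on $\M$, put
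\[
\kappa(x,y)=\psi(x)\phi(x-y)\psi(y)+\tilde\psi(x)\kappa_0(x,y)\tilde\psi(y),
\]
and take $\Pi=\{0\}$ or $\Pi=\psi\pi_n$, respectively. This kernel satisfies the conditions above. Where $\psi=1$, its interpolants are exactly those of $\phi$. So all our results apply to these kernels on bounded Euclidean domains.

\subsection{Local estimates}

From here to the end of Section~\ref{model} we assume $d\ge2$, so that $s>1$.

Let $E$ be a closed set. We call $u\in V_E$ an \emph{$E$-solution in a ball, with source $g\in L_\infty$}, if $a(u,v)=\ip gv$ for all $v\in V_E$ compactly supported in that ball. When no source is mentioned, $g=0$. In the model case we only require that $u\in H^s_{\rm loc}$, $u|_E=0$ and $N(u;0,1)<\infty$. By \eqref{offdiag}, $a(u,v)$ is still defined for compactly supported $v\in H^s$.

The next lemma is a Caccioppoli inequality. It also holds in the model case, for all $r>0$.

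\begin{lemma}\label{local}
Let $r\le r_{10}$ and let $u$ be an $E$-solution in $\bb(z,4r)$ with source $g$. Put $\mathcal N=N(u;z,r)+r^{2s}\|g\|_\infty$. Let $\eta\in C_c^\infty(B_3)$ and $w=\eta u_{z,r}$. Then there is $f\in H^{1-s}(\R^d)$ such that $\|w\|_s+\|f\|_{1-s}\le C_\eta\mathcal N$ and
\begin{equation}\label{localeq}
\ip{Pw-f}v=r^{2s-d}\bigl(a(u,v^\sharp)-\ip g{v^\sharp}\bigr)\qquad(v\in H^s(\R^d)),
\end{equation}
where $v^\sharp$ is supported in $\bb(z,3r)$ and $(v^\sharp)_{z,r}=\eta v$. In particular $|u(z)|\le C\mathcal N$. The constants do not depend on $E$.
\end{lemma}

\begin{proof}
Fix $\eta^*\in C_c^\infty(B_4)$ equal to $1$ on $B_{7/2}$, and let $W=\eta^*u_{z,r}$. Apply \eqref{offdiag} to the remaining part of $u$ and sum over dyadic annuli. This shows that the right side of \eqref{localeq} equals $\ip{PW-g_1}{\eta v}$ for a function $g_1$ on $B_3$ with $\|g_1\|_\infty\le C\mathcal N$.

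Choose $\eta_j\in C_c^\infty(B_3)$ so that $\eta_0=1$ near $\supp\eta$, $\eta_{j+1}=1$ within distance $c2^{-j}$ of $\supp\eta_j$, and $|\partial^\alpha\eta_j|\le C_\alpha2^{j|\alpha|}$. Testing the equation with $\eta_j^2W$ gives
\[
\ip{P\eta_jW}{\eta_jW}=\ip{[P,\eta_j]\eta_{j+1}W-\eta_jP(1-\eta_{j+1})W+\eta_jg_1}{\eta_jW}.
\]
Fix $\sigma\ge0$, and write $t_j=\|\eta_jW\|_s$ and $Y=\|W\|_{-\sigma}+\|g_1\|_\infty$. The commutator has order $2s-1$ and $\eta_jP(1-\eta_{j+1})$ is smoothing, both with norms at most $C^{j+1}$. Interpolating between $H^{-\sigma}$ and $H^s$ and using Young's inequality, we get
\[
t_j\le C^{j+1}\bigl(\|\eta_{j+1}W\|_{s-1}+Y\bigr)\le\epsilon\,t_{j+1}+C_\epsilon C_1^jY,
\]
where $C_1$ does not depend on $\epsilon$. We may assume $t_j\le CC_1^j\|W\|_s$. Taking $\epsilon=1/(2C_1)$ and iterating, we find $t_0\le CY$.

Now take $\sigma=0$, so that $Y\le C\mathcal N$, and set $f=[P,\eta]W+\eta g_1$. Then \eqref{localeq} holds. Splitting $W=\eta_0W+(1-\eta_0)W$ gives $\|w\|_s+\|f\|_{1-s}\le C(t_0+Y)$.
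\end{proof}

If $g=0$ and $r$ is fixed, then $Y\le C\|u\|_{-\sigma}$ on $\M$, because the kernel of $A$ is smooth off the diagonal. So the proof also gives
\begin{equation}\label{negative}
\|w\|_s\le C_{\eta,r,\sigma}\|u\|_{-\sigma}\qquad(\sigma\ge0).
\end{equation}

\subsection{The boundary layer}

Let $\Sigma=\{e\in\R^d:e_d\ge\Lambda|e'|\}$. If $E$ is a $\Lambda$-subgraph, then $T_eV_E\subset V_E$ for all $e\in\Sigma$. We write $\mathbf e$ for the vector $(0,\dots,0,1)$.

\begin{lemma}\label{half}
Let $E$ be a $\Lambda$-subgraph and let $P$ be as in Lemma~\ref{rescale}. Suppose that $f\in H^{1-s}$ and that $w\in V_E$ satisfies $\ip{Pw-f}v=0$ for all $v\in V_E$. Then for $e\in\R^d$, $0<\delta\le1$ and $v\in H^s(\R^d)$,
\begin{align}
\|T_ew-w\|_s&\le C|e|^{1/2}\|f\|_{1-s},\label{h1}\\
|\ip{Pw-f}v|&\le C\delta^{1/2}\|f\|_{1-s}\bigl(\|v\|_s+\delta^{-s}\|v\|_{L_2(E)}\bigr).\label{h2}
\end{align}
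\end{lemma}

\begin{proof}
Assume $\|f\|_{1-s}=1$, so that $\|w\|_s\le C$. For $e\in\Sigma$ we may test with $T_ew-w$, and obtain
\[
\ip{P(T_ew-w)}{T_ew-w}=\ip{(T_{-e}PT_e-P)w}w-2\ip f{T_ew-w}.
\]
The symbol of $T_{-e}PT_e-P$ is $O(|e|)$ in $S^{2s}_{1,0}$, and $\|T_ew-w\|_{s-1}\le|e|\,\|w\|_s$. This proves \eqref{h1} for $e\in\Sigma$. Any $e$ is a difference of two vectors in $\Sigma$ of length $O(|e|)$, so \eqref{h1} holds in general.

Let $w_\delta$ be the mollification of $w$ at scale $\delta$. By \eqref{h1}, $\|w-w_\delta\|_s\le C\delta^{1/2}$ and $\|w_\delta\|_{s+1}\le C\delta^{-1/2}$. Let $\tilde v$ be Stein's extension of $v|_E$. That extension operator is bounded on all Sobolev spaces of integer order $k\ge0$, with norms depending only on $k,d,\Lambda$ \cite[Chapter VI]{Ste}. Hence $\|\tilde v\|_0\le C\|v\|_{L_2(E)}$ and, by interpolation, $\|\tilde v\|_s\le C\|v\|_s$. Since $v-\tilde v\in V_E$,
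\[
|\ip{Pw-f}v|=|\ip{Pw-f}{\tilde v}|\le C\bigl(\delta^{1/2}\|\tilde v\|_s+\delta^{-1/2}\|\tilde v\|_{s-1}\bigr).
\]
Finally, $\|\tilde v\|_{s-1}\le\delta\|\tilde v\|_s+\delta^{1-s}\|\tilde v\|_0$.
\end{proof}

We now transfer this gain of half a derivative to the discrete problem. Put $r_0=\min(r_{10},r_\Omega/10)$.

\begin{lemma}\label{layer}
Let $z\in\partial\Omega$ and $h\le\tau\le r\le r_0$, and let $u$ be a $\Xi$-solution in $\bb(z,4r)$. If $Y\subset\bb(z,r)$ is $h$-separated and lies within distance $\tau$ of $\partial\Omega$, then
\[
h^d\sum_{\zeta\in Y}|u(\zeta)|\le Cr^d(\tau/r)^{s+1}N(u;z,r).
\]
\end{lemma}

\begin{proof}
Let $E$ be the subgraph that describes $\Omega$ in the rescaled coordinates. Take $w,f,\mathcal N$ from Lemma~\ref{local}, with $\eta=1$ on $B_1$. Let $w_0\in V_E$ solve $\ip{Pw_0-f}v=0$ for all $v\in V_E$, and put $w_1=w-w_0$ and $\delta=h/r$.

The function $w_1$ vanishes at the rescaled sites in $B_4$, so $\ip{Pw-f}{w_1}=0$ by \eqref{localeq}. On $E$ we have $w_1=\eta^*w_1$, so \eqref{z2} and Lemma~\ref{rescale}(b) give $\|w_1\|_{L_2(E)}\le C\delta^s\|w_1\|_s$. By \eqref{h2},
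\[
c\|w_1\|_s^2\le\ip{Pw_1}{w_1}=\ip{f-Pw_0}{w_1}\le C\delta^{1/2}\mathcal N\|w_1\|_s .
\]

Choose $e=C(\tau/r)\mathbf e$ so that $E+e$ contains the rescaled set $Y$. Let $v$ be supported in $\bb(z,4r)$, with $v_{z,r}=\eta^*(w-T_ew_0)$. Then $v\in V_\Xi$ and $v=u$ on $Y$. By the last display and \eqref{h1}, $\|v\|_s\le Cr^{d/2-s}(\tau/r)^{1/2}\mathcal N$.

Let $Z$ be a maximal $\tau$-separated subset of $\partial\Omega\cap\bb(z,2r)$. It has at most $C(r/\tau)^{d-1}$ points. The balls of radius $4\tau$ about them cover $Y$, and each contains at most $C(\tau/h)^d$ points of $Y$. By Schwarz's inequality and \eqref{z1},
\[
h^d\sum_Y|v|\le C\tau^d(r/\tau)^{(d-1)/2}\tau^{s-d/2}\|v\|_s\le Cr^d(\tau/r)^{s+1}\mathcal N.\qedhere
\]
\end{proof}

\section{A Liouville Theorem}\label{model}

This section concerns the model case. We abbreviate $M(u;0,R)$ and $N(u;0,R)$ to $M(u;R)$ and $N(u;R)$.

\begin{definition}
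An \emph{entire solution} for a $\Lambda$-subgraph $E$ is a function $u\in H^s_{\rm loc}(\R^d)$ with $u|_E=0$ and $N(u;1)<\infty$, such that $\int u\,(-\Delta)^sv=0$ for all $v\in C_c^\infty(\R^d\setminus E)$. It has \emph{growth $\lambda$} if $M(u;R)=O(R^\lambda)$ as $R\to\infty$. A number $\lambda\in(0,s)$ is \emph{$\Lambda$-admissible} if no $\Lambda$-subgraph has a nonzero entire solution of growth $\lambda$.
\end{definition}

A compactly supported element of $V_E$ is an $H^s$ limit of its mollified upward translates. So an entire solution is an $E$-solution in every ball.

We will often use the following compactness property. Let $u_n$ be entire solutions for subgraphs with bounded Lipschitz constants, and suppose that $N(u_n;1)$ is bounded. By the Arzel\`a--Ascoli theorem and Lemma~\ref{local}, along a subsequence the graphs converge locally uniformly, and the $u_n$ converge locally uniformly and weakly in $H^s_{\rm loc}$. The limit is an entire solution for the limiting subgraph, because $(-\Delta)^sv=O(|y|^{-d-2s})$ for test functions $v$.

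\subsection{Growth below the critical exponent}

Fix $\vartheta\in C_c^\infty(B_3)$ equal to $1$ on $B_1$. For any cutoff we write $\vartheta_R=\vartheta(\cdot/R)$. If $u$ is an entire solution, Lemmas~\ref{local} and~\ref{half} at scale $R$ give
\begin{equation}\label{diffq}
|\vartheta_Ru-T_e(\vartheta_Ru)|_s\le C|e|^{1/2}R^{-\lambda_0}N(u;R).
\end{equation}

\begin{lemma}\label{sub}
Let $u$ be an entire solution.
\begin{enumerate}
\item[(a)] If $M(u;R)=o(R^{\lambda_0})$ as $R\to\infty$, then $u=0$.
\item[(b)] If $u$ has growth $\lambda_0$, then $\tn u:=\sup_{r>0}r^{-\lambda_0}M(u;r)$ is finite.
\item[(c)] If $E=\{y_d\le0\}$ and $u$ has growth $\lambda<s$, then $u=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_\tau=E+\tau\mathbf e$. For $v\in V_E$, Poincar\'e's inequality on vertical lines gives $\|v\|_{L_2(E_\tau)}\le C\tau^s|v|_s$. Apply this to the difference in \eqref{diffq} with $e=\tau\mathbf e$, which equals $\vartheta_Ru$ on $E_\tau$. We get
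\begin{equation}\label{strip}
\|u\|_{L_2(B_R\cap E_\tau)}\le C\tau^{s+1/2}R^{-\lambda_0}N(u;R).
\end{equation}
Taking $\tau=(1+\Lambda)r$ yields $r^{-\lambda_0}M(u;r)\le CR^{-\lambda_0}N(u;R)$ for $r\le R$. This proves (a) and (b).

By (a), statement (c) holds for $\lambda<\lambda_0$, so it suffices to pass from $\lambda-1$ to $\lambda$. Lemma~\ref{local} gives $\|\nabla u\|_{L_2(B_R)}\le CR^{d/2-1}N(u;R)$. For horizontal $e$, the entire solution $T_eu-u$ therefore has growth $\lambda-1$, and so it vanishes. Hence $u=u(y_d)$. Now \eqref{strip} gives $\|u\|_{L_2(0,\tau)}\le C_\tau R^{\lambda-\lambda_0-(d-1)/2}=C_\tau R^{\lambda-s}$ for large $R$, and $u=0$.
\end{proof}

\subsection{The critical exponent}

For $d=3$ we need to exclude growth $\lambda_0$ itself. The idea is that a solution with this growth acquires an extra derivative when viewed from far away. It can then be differentiated along rotations to produce new solutions.

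Fix a unit vector $e\in\Sigma$, write $T_t$ for $T_{te}$, and define
\[
\beta(w)=\liminf_{\delta\to0+}\delta^{-1/2}\|w-T_\delta w\|_s\qquad(w\in H^s).
\]
Since $\|w-T_\delta w\|_{s-1}=O(\delta)$, the value is unchanged if $\|\cdot\|_s$ is replaced by $|\cdot|_s$. The next lemma uses the nested translates of $V_E$, much as outgoing subspaces are used in scattering theory \cite{LP}.

\begin{lemma}\label{trace}
Let $w$ be the $H^s$-orthogonal projection of $F\in H^{s+1}$ onto $V_E$. Then
\[
\|w-T_tw\|_s\le t^{1/2}\beta(w)+3t\|F\|_{s+1}\qquad(t>0).
\]
\end{lemma}

\begin{proof}
Assume $\|F\|_{s+1}=1$, so that $\|F-T_tF\|_s\le|t|$. Let $\mathcal P_t$ be the projector onto $T_tV_E$; these spaces decrease as $t$ increases. We have
\[
w-T_tw=(\mathcal P_0-\mathcal P_t)F+\mathcal P_t(F-T_tF).
\]
So $b(t):=\|(\mathcal P_0-\mathcal P_t)F\|_s$ differs from $\|w-T_tw\|_s$ by at most $t$.

Let $x_j=(\mathcal P_0-\mathcal P_\delta)T_{-j\delta}F$. The projectors $T_{j\delta}(\mathcal P_0-\mathcal P_\delta)T_{-j\delta}=\mathcal P_{j\delta}-\mathcal P_{(j+1)\delta}$ are mutually orthogonal. Therefore
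\[
b(n\delta)^2=\sum_{0\le j<n}\|x_j\|_s^2,\qquad\sum_{j\ge0}\|x_{j+1}-x_j\|_s^2\le\|T_{-\delta}F-F\|_s^2\le\delta^2 .
\]
Thus $\|x_j\|_s\le b(\delta)+\sqrt n\,\delta$ for $j<n$, and $b(n\delta)\le\sqrt n\,b(\delta)+n\delta$. It follows that $\|w-T_{n\delta}w\|_s\le\sqrt n\,\|w-T_\delta w\|_s+3n\delta$. Take $n=\lfloor t/\delta\rfloor$ and let $\delta\to0$ along a sequence that realizes $\beta(w)$.
\end{proof}

The dilations $u^R=R^{-\lambda_0}u(R\,\cdot)$ preserve $\tn\cdot$. Below, $X$ denotes any of the rotation fields $y_i\partial_j-y_j\partial_i$.

\begin{lemma}\label{blowdown}
Let $u$ be an entire solution of growth $\lambda_0$. Suppose that $R_n\to\infty$, $u^{R_n}\to U$ and $R_n^{-1}E\to E'$ in the sense described above. Then $XU$ is an entire solution for $E'$, and $\tn{XU}\le C\tn U$ with $C=C(d,s,\Lambda)$.
\end{lemma}

\begin{proof}
Fix a radial $\eta\in C_c^\infty(B_3\setminus\{0\})$ with $0\le\eta\le1$ and $\sum_{j\in\mathbb Z}\eta(2^jy)=1$ for $y\ne0$. Passing to a subsequence, we may assume that the functions $\eta_n:=\eta_{R_n}$ have disjoint supports.

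We first show that $\beta(\eta u^{R_n})\to0$. Given $k$, take $R$ so large that $B_R$ contains the supports of $\eta_1,\dots,\eta_k$, and put $D_\delta=\vartheta_Ru-T_\delta(\vartheta_Ru)$. For $n\le k$, the function $\eta_nu-T_\delta(\eta_nu)$ differs from $\eta_nD_\delta$ by $O(\delta)$ in $H^s$. Also $\|[(1-\Delta)^{s/2},\eta_n]D_\delta\|_0=O(\|D_\delta\|_{s-1})=O(\delta)$. By the disjointness of the supports and \eqref{diffq},
\[
\sum_{n\le k}\beta(\eta_nu)^2\le\liminf_{\delta\to0}\frac1\delta\sum_{n\le k}\|\eta_n(1-\Delta)^{s/2}D_\delta\|_0^2\le\beta(\vartheta_Ru)^2\le C\tn u^2 .
\]
By scaling, $\beta(\eta u^{R_n})=\beta(\eta_nu)$, and this tends to $0$.

Next apply Lemma~\ref{local} to $w_n=\eta u^{R_n}$. In the model case $\|Pw_n-(1-\Delta)^sw_n\|_{1-s}\le C\|w_n\|_s$. So $w_n$ is the projection onto $V_{R_n^{-1}E}$ of some $F_n$ with $\|F_n\|_{s+1}\le CN(u^{R_n};1)$. Since $\lambda_0<s$ and $\tn{u^{R_n}}$ is constant, $N(u^{R_n};1)\to N(U;1)\le\tn U$. Lemma~\ref{trace} and weak convergence now give $\|\eta U-T_t(\eta U)\|_s\le Ct\tn U$. The directions $e\in\Sigma$ span $\R^d$, so $\|\eta U\|_{s+1}\le C\tn U$.

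The same holds for every $U^r$, which is the limit of $u^{rR_n}$. Undoing the dilation,
\[
|\eta_rXU|_s+r^{-s}\|\eta_rXU\|_0\le Cr^{1/2}\tn U\qquad(r>0).
\]
We already know that $XU\in L_{2,\rm loc}$. Summing over dyadic $r$ shows that $XU\in H^s_{\rm loc}(\R^d)$ and $\tn{XU}\le C\tn U$. The function $XU$ vanishes in the interior of $E'$, hence on $E'$. It satisfies the equation outside $E'$ because $X$ commutes with $(-\Delta)^s$.
\end{proof}

\begin{proposition}\label{liouville}
Let $d\ge2$.
\begin{enumerate}
\item[(a)] For each $\Lambda$, some $\lambda>\lambda_0$ is $\Lambda$-admissible.
\item[(b)] Each $\lambda\in(0,s)$ is $\Lambda$-admissible for some $\Lambda>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that $\lambda_0$ is $\Lambda$-admissible. Suppose it is not. We claim that for each $k$ there is a nonzero entire solution $u_k$, for some $\Lambda$-subgraph, such that all the functions $X_1\cdots X_ju_k$ with $j\le k$ are entire solutions for that subgraph and
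\[
\tn{X_1\cdots X_ju_k}\le C^j\tn{u_k}<\infty .
\]
For $k=0$ this is Lemma~\ref{sub}(b). Given $u_k$, Lemma~\ref{sub}(a) and compactness provide $R_n\to\infty$ such that $u_k^{R_n}$ has a nonzero limit $u_{k+1}$. The fields $X$ commute with dilations, so along a subsequence $(X_1\cdots X_ju_k)^{R_n}\to X_1\cdots X_ju_{k+1}$ for all $j\le k$. Applying Lemma~\ref{blowdown} to each of these limits proves the claim for $k+1$.

After a dilation and a normalization, $\tn{u_k}=1$ and $M(u_k;1)\ge\frac12$. A subsequence converges to an entire solution $u$ with $M(u;1)\ge\frac12$. The spherical Laplacian $\Delta_S$ is the sum of the squares of the fields $X$, so $\|\Delta_S^ju\|_{L_2(B_1)}\le C_1^j$ for all $j$. Thus only finitely many degrees occur in the expansion of $u|_{B_1}$ in spherical harmonics, and $u$ is real analytic on each sphere $|y|=r<1$. But $u$ vanishes on $-\Sigma$, which meets each of these spheres in a cap. So $u=0$ in $B_1$, a contradiction.

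It remains to show that admissibility is an open condition. Let $\lambda$ be $\Lambda$-admissible, and suppose that $u_n\ne0$ is an entire solution of growth $\lambda+1/n$ for a $(\Lambda+1/n)$-subgraph. Dilate by a radius at which $\sup_{R\ge1}R^{-\lambda-1/n}M(u_n;R)$ is nearly attained, and normalize. Then $M(u_n;1)\ge\frac12$ and $M(u_n;R)\le R^{\lambda+1/n}$ for $R\ge1$. A limit of the $u_n$ contradicts the admissibility of $\lambda$. Applying this to the pair $(\lambda_0,\Lambda)$ gives (a). Applying it to $(\lambda,0)$, which is admissible by Lemma~\ref{sub}(c), gives (b).
\end{proof}

\section{The Lagrange Function}\label{lagrange}

\subsection{Decay in the absence of a boundary}

In this subsection $d\ge1$. For the kernels of \cite{HNW} the decay in part (a) below is known to be exponential. The point here is that $A$ may be nonlocal.

\begin{proposition}\label{closed}
Let $\Omega=\M$.
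\begin{enumerate}
\item[(a)] $|\chi_\xi(x)|\le C\rho^{s-d/2}\bigl(1+\dist(x,\xi)/h\bigr)^{-d-2s}$.
\item[(b)] Let $F\in S_\Xi$ satisfy $|F|\le1$ on a subset $\Xi_0\subset\Xi$ and $F=0$ on $\Xi\setminus\Xi_0$. Then $\|F\|_\infty\le C\rho^s$. Write $AF=\sum c_\zeta\delta_\zeta$. If $\zeta\in\Xi\setminus\Xi_0$ is at distance at least $h/2$ from all other sites, then
\[
|c_\zeta|\le C\rho^sh^d\dist(\zeta,\Xi_0)^{-2s}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $r=Kh$, where $K\ge1$ will be fixed below. Let $Z$ be a maximal $r$-separated subset of $\M$. Let $(\theta_z)_{z\in Z}$ be a partition of unity with $\supp\theta_z\subset\bb(z,2r)$ and $|\nabla^k\theta_z|\le C_kr^{-k}$. Define a vector $[u]$ and a matrix $\gamma$ by
\[
[u]_z=r^{s-d/2}\|\theta_zu\|_s,\qquad\gamma_{zz'}=\bigl(1+\dist(z,z')/r\bigr)^{-d-2s}.
\]
Then $\|\theta_zu\|_\infty\le C[u]_z$. The row sums of $\gamma$ are bounded, and for any $z''$ the smaller of $\gamma_{zz''}$ and $\gamma_{z''z'}$ is at most $C\gamma_{zz'}$. So the matrix product satisfies $\gamma^2\le C\gamma$ entrywise.

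Let $v$ and $v'$ be supported in $\bb(z,2r)$ and $\bb(z',2r)$. We claim that, with $C$ independent of $K$,
\begin{align}
|a(v',v)|&\le C\gamma_{zz'}\|v'\|_s\|v\|_s,\label{b1}\\
|a(\theta_zv',v)-a(v',\theta_zv)|&\le CK^{-1/2}\gamma_{zz'}\|v'\|_s\|v\|_s\qquad\text{if }v'\in V_\Xi.\label{b2}
\end{align}
Both functions satisfy $\|\cdot\|_0\le Cr^s\|\cdot\|_s$, and for $v'\in V_\Xi$ we have $\|v'\|_0\le CK^{-s}r^s\|v'\|_s$ by \eqref{z2}. If $\dist(z,z')>6r$, both claims therefore follow from \eqref{offdiag}. Otherwise \eqref{b1} is clear. For \eqref{b2} we rescale by Lemma~\ref{rescale}, and use that the commutator has order $2s-1$ and that
\[
\|v'_{z,r}\|_{s-1}\le\|v'_{z,r}\|_0^{1/(2s)}\|v'_{z,r}\|_s^{1-1/(2s)}\le CK^{-1/2}\|v'_{z,r}\|_s .
\]

Now let $f\in H^s$ and $u=f-I_\Xi f\in V_\Xi$. Since $a(u,\theta_z^2u)=a(f,\theta_z^2u)$,
\[
a(\theta_zu,\theta_zu)=\sum_{z'}\bigl(a(\theta_z\theta_{z'}u,\theta_zu)-a(\theta_{z'}u,\theta_z^2u)\bigr)+\sum_{z'}a(\theta_{z'}f,\theta_z^2u).
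\]
By \eqref{coercive}, \eqref{b1} and \eqref{b2}, $[u]\le CK^{-1/2}\gamma[u]+C\gamma[f]$. Multiply by $\gamma$, use $\gamma^2\le C\gamma$, and fix $K$ so large that the first term can be absorbed. We obtain
\begin{equation}\label{transfer}
[I_\Xi f]\le\gamma[I_\Xi f]\le C\gamma[f].
\end{equation}

Given $F$ as in (b), let $f$ interpolate it by a sum of disjoint bumps of radius $q$ centered on $\Xi_0$. Then $|\nabla^k(\theta_zf)|\le C_kq^{-k}$. By interpolation between integer orders, $\|\theta_zf\|_s\le Cq^{-s}\operatorname{vol}(\supp\theta_zf)^{1/2}$. So $[f]_z\le C\rho^s$, and $[f]_z=0$ if $\dist(z,\Xi_0)>3r$. For a single bump we get $[f]_z\le C\rho^{s-d/2}$, and (a) follows from \eqref{transfer}. In general,
\[
(\gamma[F])_z\le C\rho^s\bigl(1+\dist(z,\Xi_0)/r\bigr)^{-2s},
\]
which bounds $\|F\|_\infty$. Finally, $c_\zeta=a(F,v)$ for a bump $v$ of radius $h/2$ and height $1$ at $\zeta$. If $z\in Z$ is nearest to $\zeta$, then \eqref{b1} gives $|c_\zeta|\le Ch^{d-2s}(\gamma[F])_z$.
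\end{proof}

\subsection{Decay in the presence of a boundary}

For $x\in\overline\Omega$, define the \emph{discrete Green's function} $G_x\in V_\Xi$ by $a(G_x,v)=v(x)$ for all $v\in V_\Xi$. By \eqref{z1}, \eqref{coercive} and the definition of $S_\Xi$,
\begin{equation}\label{green}
\|G_x\|_s\le Ch^{s-d/2},\qquad f(x)-I_\Xi f(x)=a(f,G_x)\quad(f\in H^s).
\end{equation}
In the next two lemmas $d\ge2$.

\begin{lemma}\label{morrey}
Let $\lambda$ be $\Lambda$-admissible, $x\in\overline\Omega$ and $h\le R\le\operatorname{diam}\M$. If $u$ is a $\Xi$-solution in $\bb(x,R)$ with source $g$, then
\[
|u(x)|\le C(h/R)^\lambda\bigl(N(u;x,R)+R^{2s}\|g\|_\infty\bigr).
\]
The constant depends on $\Omega$ only through $\Lambda$ and $r_\Omega$, and the $\Lambda$-Lipschitz condition is needed only at the points of $\partial\Omega\cap\bb(x,R)$.
\end{lemma}

\begin{proof}
Normalize the last factor to be $1$. It suffices to find a constant $K$ such that
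\begin{equation}\label{claim}
M(u;x,r)\le K(r/R)^\lambda\qquad\text{whenever }Kh\le r\le R.
\end{equation}
Indeed, since $\lambda<s$, this implies $N(u;x,h/4)\le C(h/R)^\lambda$, and Lemma~\ref{local} applies at scale $h/4$.

Suppose that \eqref{claim} fails with $K=n$ for some $\Omega_n,\Xi_n,h_n,x_n,R_n,u_n,g_n$. Let $r_n$ maximize $(R_n/r)^\lambda M(u_n;x_n,r)$ over $[nh_n,R_n]$. The maximum exceeds $n$, while $M(u_n;x_n,r)\le(R_n/r)^{d/2}$. So $r_n/R_n\to0$, $r_n\to0$ and $h_n/r_n\to0$. Put $M_n=M(u_n;x_n,r_n)$, so that $M_n\ge(r_n/R_n)^\lambda$. By maximality and the normalization,
\[
\frac{M(u_n;x_n,Tr_n)}{M_n}\le\begin{cases}T^\lambda,&1\le T\le R_n/r_n,\\ T^s,&T\ge1,\end{cases}
\qquad\qquad\frac{r_n^{2s}\|g_n\|_\infty}{M_n}\to0 .
\]
By Lemma~\ref{local}, a subsequence of $(u_n)_{x_n,r_n}/M_n$ converges locally uniformly and weakly in $H^s_{\rm loc}$. The limit $U$ satisfies $M(U;1)=1$ and $M(U;T)\le T^\lambda$ for $T\ge1$.

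Along a further subsequence, the rescaled sets $\overline\Omega_n$ converge locally to a set $E$. If $\dist(x_n,\partial\Omega_n)/r_n\to\infty$, then $E=\R^d$. Otherwise $E$ is the image of a $\Lambda$-subgraph under a rigid motion, because the rescaled transition maps between normal charts converge to rigid motions. Since $h_n/r_n\to0$, $U$ vanishes on $E$. This rules out $E=\R^d$.

Let $v\in C_c^\infty(\R^d\setminus E)$. For large $n$, its transplant to $\M$ is a legitimate test function for $u_n$. Split the resulting identity at radius $Jr_n$, with $J$ large. The outer part contributes $O(J^{-s})$ by \eqref{offdiag}, uniformly in $n$. The inner part tends to $\int_{B_J}U\,(-\Delta)^sv$ by Lemma~\ref{rescale}(c). Letting $J\to\infty$ gives $\int U\,(-\Delta)^sv=0$. So, up to a rigid motion, $U$ is a nonzero entire solution of growth $\lambda$, which is impossible.
\end{proof}

\begin{lemma}\label{greendecay}
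If $\lambda\ge\lambda_0$ is $\Lambda$-admissible, then $N(G_x;x,R)\le Ch^\lambda R^{2s-d-\lambda}$ for all $x\in\overline\Omega$ and $R\ge h$.
\end{lemma}

\begin{proof}
Let $g$ be supported in $\bb(x,2R)\setminus\bb(x,R)$, with $\|g\|_0=1$. Let $u\in V_\Xi$ solve $a(u,v)=\ip gv$ for all $v\in V_\Xi$. By \eqref{z1}, $M(v;x,T)\le CT^{s-d/2}\|v\|_s$ for $v\in V_\Xi$ and $T\ge h$. Hence $\|u\|_s\le CR^s$ and $N(u;x,R)\le CR^{2s-d/2}$. As $u$ has no source in $\bb(x,R)$, Lemma~\ref{morrey} gives
\[
|\ip g{G_x}|=|u(x)|\le Ch^\lambda R^{2s-d/2-\lambda}.
\]
This bounds the $L_2$ norm of $G_x$ on the annulus. On $\bb(x,h)$ that norm is at most $Ch^{2s-d/2}$, by \eqref{z1} and \eqref{green}. Summing over dyadic annuli gives $M(G_x;x,R)\le Ch^\lambda R^{2s-d-\lambda}$. The same bound holds for $N$, because $2s-d-\lambda<s$.
\end{proof}

\subsection{Bounds for the Lebesgue constant}

\begin{theorem}[Lebesgue constant]\label{main}
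Let $s>d/2$ be real, let $A$ be as in Section~\ref{operators}, and let $\Omega\subset\M$ be $\Lambda$-Lipschitz. There are constants $h_0$ and $C$, depending only on $\M$, $A$ and $\Omega$, such that every $\Xi\subset\overline\Omega$ with mesh norm $h\le h_0$ and mesh ratio $\rho$ satisfies
\[
L(\Xi)\le C\rho^s
\]
in each of the following cases:
\begin{enumerate}
\item[(i)] $\Omega=\M$;
\item[(ii)] $d\le3$;
\item[(iii)] $\partial\Omega$ is $C^1$ or, more generally, $\Lambda\le\Lambda_0$, where $\Lambda_0=\Lambda_0(d,s)>0$.
\end{enumerate}
For $d\ge4$ and arbitrary $\Lambda$, we have $L(\Xi)\le C\rho^sh^{-(d-3)/2+\varepsilon}$ with $\varepsilon=\varepsilon(d,s,\Lambda)>0$.
\end{theorem}

\begin{proof}
Case (i) is Proposition~\ref{closed}(b). Otherwise let $t(y)=\dist(y,\Omega)$, and let $\Xi'$ be a maximal $h$-separated subset of $\{t\ge h\}$. The set $\Xi\cup\Xi'$ has mesh norm at most $2h$ in $\M$.

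Given data $f$ with $|f|\le1$ on $\Xi$, let $F\in S_{\Xi\cup\Xi'}$ equal $f$ on $\Xi$ and $0$ on $\Xi'$. Fix $x\in\overline\Omega$. By \eqref{green}, $I_\Xi f(x)=F(x)-\sum_{\zeta\in\Xi'}c_\zeta G_x(\zeta)$. Proposition~\ref{closed}(b) gives
\begin{equation}\label{reduction}
|I_\Xi f(x)|\le C\rho^s(1+\mathcal S),\qquad\mathcal S:=h^d\sum_{\zeta\in\Xi'}t(\zeta)^{-2s}|G_x(\zeta)| .
\end{equation}

If $d=1$, then $|G_x(\zeta)|\le C(h\,t(\zeta))^{s-1/2}$ by \eqref{z1} and \eqref{green}. Only $O(\tau/h)$ points of $\Xi'$ have $t\le\tau$, so $\mathcal S\le C\sum_\zeta(h/t(\zeta))^{s+1/2}\le C$.

Let $d\ge2$. For $R,\tau\in\{h,2h,4h,\dots\}$ put
\[
Y(R,\tau)=\{\zeta\in\Xi':R\le\dist(\zeta,x)<2R,\ \tau\le t(\zeta)<2\tau\}.
\]
These sets partition $\Xi'$, and they are empty unless $\tau\le R\le\operatorname{diam}\M$. We claim that
\begin{equation}\label{piece}
h^d\sum_{Y(R,\tau)}|G_x|\le CR^d(\tau/R)^{s+1}N(G_x;x,R).
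\end{equation}
Let $r=cR$, where the constant $c\le1/10$ is so small that $r\le r_0$. If $R/2\le\dist(z,x)\le3R$, then $G_x$ is a $\Xi$-solution in $\bb(z,4r)$, and $N(G_x;z,r)\le CN(G_x;x,R)$. When $\tau\ge r/8$, we apply the pointwise bound of Lemma~\ref{local} at each of the $O((R/h)^d)$ points of $Y(R,\tau)$. When $\tau<r/8$, we cover $Y(R,\tau)$ by a bounded number of such balls $\bb(z,r)$ with $z\in\partial\Omega$, and apply Lemma~\ref{layer} with $2\tau$ in place of $\tau$. This proves \eqref{piece}.

Let $\lambda\ge\lambda_0$ be $\Lambda$-admissible. Combining \eqref{piece} with Lemma~\ref{greendecay}, and using $s>1$,
\[
\mathcal S\le C\sum_R\sum_{\tau}\tau^{1-s}h^\lambda R^{s-1-\lambda}\le C\sum_{R\le\operatorname{diam}\M}(h/R)^{\lambda-(s-1)} .
\]
This is bounded if $\lambda>s-1$. Proposition~\ref{liouville}(a) provides such a $\lambda$ when $d\le3$, since then $\lambda_0\ge s-1$. Proposition~\ref{liouville}(b) provides one in case (iii). For $d\ge4$, take $\lambda=\lambda_0+\varepsilon$ with $0<\varepsilon<1/2$. The sum is then $O(h^{-(d-3)/2+\varepsilon})$.
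\end{proof}

The following error estimate needs no bound on the mesh ratio.

\begin{corollary}\label{error}
Let $d\ge2$, let $\partial\Omega$ be $C^1$, and let $0<\lambda<s$. If $f\in H^s$ and $Af\in L_\infty$, then
\[
\|f-I_\Xi f\|_{L_\infty(\Omega)}\le C_\lambda h^\lambda\|Af\|_\infty .
\]
\end{corollary}

\begin{proof}
The error $u=f-I_\Xi f$ is a $\Xi$-solution with source $Af$ in every ball, and $\|u\|_s\le C\|Af\|_0$ by \eqref{coercive}. Apply Proposition~\ref{liouville}(b) and Lemma~\ref{morrey} with $R=\operatorname{diam}\M$.
\end{proof}

\section{Example: Interpolation on a Thin Cone}\label{example}

We now let $d\ge4$ and show that the last estimate in Theorem~\ref{main} is sharp. For $0<\alpha<1$, let $\mathcal C_\alpha$ be the open cone with vertex $0$ generated by the ball of radius $\alpha$ about $-2\mathbf e$. Its closure is a subgraph. We first construct a solution outside a thin cone whose growth is nearly critical.

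\begin{lemma}\label{cone}
For every sufficiently small $t>0$ there are $\alpha\in(0,1)$, $\lambda_1\in(\lambda_0,\lambda_0+t)$ and a nonzero entire solution $U$ for $\overline{\mathcal C_\alpha}$ that is homogeneous of degree $\lambda_1$.
\end{lemma}

\begin{proof}
We use two classical identities. Each extends from the range in the cited source to our parameters by analytic continuation.

First, let $Y$ be a spherical harmonic of degree $\ell$ and let $\lambda=\lambda_0+\tau$. The formula for the Fourier transform of a homogeneous function \cite[Chapter IV, \S4]{SW} gives $(-\Delta)^s(|y|^\lambda Y)=\Theta_\ell(\tau)|y|^{\lambda-2s}Y$ for $y\ne0$, where
\[
\Theta_\ell(\tau)=4^s\,\frac{\Gamma(\frac{p+1+\tau}2)\,\Gamma(\frac{p-\tau}2)}{\Gamma(\frac{b+1+\tau}2)\,\Gamma(\frac{b-\tau}2)},\qquad b=\ell-\lambda_0,\quad p=b+2s .
\]
For $\Phi\in H^s(\mathbb S^{d-1})$ with harmonic components $\Phi_\ell$, put $\mathcal B_\tau(\Phi)=\sum_\ell\Theta_\ell(\tau)\|\Phi_\ell\|_0^2$.

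Second, the duplication formula gives $\Theta_\ell(0)=\Gamma(\ell+\frac{d-1}2+s)/\Gamma(\ell+\frac{d-1}2-s)$. These are the eigenvalues of the conformally covariant operator of order $2s$ on $\mathbb S^{d-1}$ \cite{Bec}. That is, if $v\in\R^{d-1}$ is the stereographic coordinate with $-\mathbf e$ at infinity, and $w\in H^s(\R^{d-1})$ has compact support, then
\begin{equation}\label{conformal}
\mathcal B_0(\Phi)=|w|_s^2\qquad\text{for}\quad\Phi=\Bigl(\frac2{1+|v|^2}\Bigr)^{\lambda_0}w .
\end{equation}

Let $k\ge0$ be the largest integer less than $\lambda_0$. We claim that, for small $t>0$,
\begin{equation}\label{monotone}
\Theta_\ell(t)<\Theta_\ell(0)\qquad\text{for all }\ell\ge k .
\end{equation}
For these $\ell$ we have $b\ge-1$. With $\Psi=\Gamma'/\Gamma$,
\[
2\,\partial_\tau\log|\Theta_\ell|=\Bigl[\Psi\bigl(\tfrac{p+1+\tau}2\bigr)-\Psi\bigl(\tfrac{p-\tau}2\bigr)\Bigr]-\Bigl[\Psi\bigl(\tfrac{b+1+\tau}2\bigr)-\Psi\bigl(\tfrac{b-\tau}2\bigr)\Bigr].
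\]
Take $t$ below the least positive value of $b$. There are three cases.
\begin{itemize}
\item If $b>0$, then $\Theta_\ell>0$ on $[0,t]$. The derivative above is negative, because $\Psi$ is strictly concave on $(0,\infty)$ and $p>b$.
\item If $b=0$ or $b=-1$, then $\Theta_\ell(0)=0$. For small $\tau>0$ exactly one of the gamma factors is negative.
\item If $-1<b<0$, then $\Theta_\ell(0)<0$. The derivative above is positive at $\tau=0$, because $\Psi(b/2)>\Psi(-1/2)>0>\Psi((b+1)/2)$.
\end{itemize}
The last two cases involve at most two values of $\ell$, so \eqref{monotone} follows.

Let $w_T(v)=\operatorname{Re}(v_1+iv_2)^k\,\vartheta(v/T)$, with $\vartheta$ a radial cutoff equal to $1$ near $0$, and let $\Phi_T$ correspond to $w_T$ as in \eqref{conformal}. Then $\mathcal B_0(\Phi_T)=CT^{2(k-\lambda_0)}\to0$ as $T\to\infty$, while $\Phi_T$ converges boundedly to some $\Phi_\infty\ne0$. These functions have frequency $\pm k$ under rotations of the first two coordinates, so they have no components of degree less than $k$. Choose $\ell$ with $(\Phi_\infty)_\ell\ne0$. By \eqref{monotone}, for large $T$,
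\[
\mathcal B_t(\Phi_T)\le\mathcal B_0(\Phi_T)-\bigl(\Theta_\ell(0)-\Theta_\ell(t)\bigr)\|(\Phi_T)_\ell\|_0^2<0 .
\]
Fix such a $T$, and take $\alpha$ so small that $\Phi_T$ vanishes on the cap $\overline{\mathcal C_\alpha}\cap\mathbb S^{d-1}$.

Now minimize $\mathcal B_\tau(\Phi)$ over the $\Phi\in H^s$ that vanish on this cap and have $\|\Phi\|_0=1$. Since $\Theta_\ell(\tau)=\ell^{2s}(1+O(1/\ell))$ uniformly on $[0,t]$, the minimum is attained and is continuous in $\tau$. It is positive at $\tau=0$ by \eqref{conformal}, and negative at $\tau=t$. So it vanishes at some $\tau\in(0,t)$. A minimizer $\Phi$ then satisfies $\sum_\ell\Theta_\ell(\tau)\Phi_\ell=0$ off the cap. Put $\lambda_1=\lambda_0+\tau$ and $U=|y|^{\lambda_1}\Phi(y/|y|)$. This function lies in $H^s_{\rm loc}$ because $\lambda_1>s-d/2$.
\end{proof}

The next theorem includes the classical surface splines, for which $s=m$ and $n=m-1$.

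\begin{theorem}\label{counter}
Let $d\ge4$, $s>d/2$ and $\varepsilon>0$. Consider interpolation by the surface spline of order $s$ with polynomial part $\pi_n$, where $n+1>\lambda_0$. There are a bounded convex domain $\Omega\subset\R^d$ and sets $\Xi_j\subset\Omega$, with bounded mesh ratios and mesh norms $h_j\to0$, such that
\[
L(\Xi_j)\ge h_j^{-(d-3)/2+\varepsilon}.
\]
\end{theorem}

\begin{proof}
Take $t<1/4$ small, with $3t\le\varepsilon$ and $\lambda_0+2t<n+1$. Let $\alpha,\lambda_1,U$ be given by Lemma~\ref{cone}, normalized so that $U(y_0)=1$ for some unit vector $y_0$. Let $\Omega$ be the interior of the convex hull of $0$ and the ball of radius $\alpha$ about $-2\mathbf e$. It agrees with $\mathcal C_\alpha$ in $B_1$, and its boundary is $C^1$ away from $0$. We realize the kernel on a torus as in Section~\ref{kernels}, with $\psi=1$ on $B_{10}$. Over that ball the full symbol of $A$ is $|\omega|^{2s}$.

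The sets $Z_j=\mathbb Z^d\cap j\Omega$ increase with $j$, and for large $j$ the set $Z_j/j$ has mesh norm $O(1/j)$ in $\Omega$. For a large constant $K$, define
\[
\mathcal E_j(f)=(f-I_{Z_j}f)(Ky_0),\qquad L_j=\sum_{\xi\in Z_j}|\chi_\xi(Ky_0)| .
\]
We will use freely that surface spline interpolation commutes with translations and dilations.

\medskip\noindent\textbf{Step 1: the error near the vertex can be large.}
Let $\Xi=Z_j/j$, $\delta=K/j$ and $x=\delta y_0$, with $j$ so large that $\delta$ is small. Let $\Omega'$ be the dilate of $\Omega$ about $-2\mathbf e$ by the factor $1+2\delta/\alpha$. Then $x\in\Omega'$, and $\Xi$ has mesh norm $O(\delta)$ in $\Omega'$. Apply \eqref{green} and Lemma~\ref{greendecay} in $\Omega'$ to $G=G_x$. With constants independent of $K$ and $j$,
\begin{equation}\label{gupper}
\|G\|_s\le C\delta^{\lambda_0-1/2},\qquad N(G;x,R)\le C\delta^{\lambda_0}R^{2s-d-\lambda_0}\quad(R\ge\delta).
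\end{equation}

Take a smooth dyadic partition of unity $1=\theta_\infty+\sum_R\theta_R$, where $R$ runs through the powers of $2$ from $R_0\in[4\delta,8\delta)$ up to a small fixed number. Here $\theta_{R_0}$ is supported in $B_{2R_0}$, the other $\theta_R$ are supported in $B_{2R}\setminus B_{R/2}$, and $\theta_\infty$ is a fixed function that vanishes near $0$. Then
\[
\|\theta_RG\|_s\le C\delta^{\lambda_0}R^{-1/2}.
\]
For $R>R_0$ this follows from Lemma~\ref{local} and \eqref{gupper}. For $R=R_0$ it follows from \eqref{gupper} and the scaled product estimate $\|\theta_RG\|_s\le C(\|G\|_s+R^{-s}\|G\|_{L_2(B_{3R})})$.

Let $\mu=(-\Delta)^sU$, which is homogeneous of degree $\lambda_1-2s$. The function $v=(\theta_RG)(R\,\cdot)$ is supported in $B_2$. By \eqref{z2}, applied in $\Omega$, it satisfies $\|v\|_{L_2(\mathcal C_\alpha)}\le C(jR)^{-s}\|v\|_s$. Apply \eqref{localeq} to $U$, with a cutoff equal to $1$ on $B_2$, and then \eqref{h2}. This gives $|\ip\mu v|\le C(jR)^{-1/2}\|v\|_s$. Scaling back and summing,
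\begin{equation}\label{small}
\sum_R|\ip\mu{\theta_RG}|\le C\delta^{\lambda_0}\sum_R(jR)^{-1/2}R^{\lambda_1-\lambda_0}\le CK^{-1/2}\delta^{\lambda_1}.
\end{equation}
Fix $K$ so that the right side is at most $\frac12\delta^{\lambda_1}$.

Let $\eta\in C_c^\infty(B_1)$ equal $1$ on $B_{1/2}$. Then $\eta U\in V_\Xi$, so
\[
\delta^{\lambda_1}=U(x)=a(\eta U,G)=\sum_R\ip\mu{\theta_RG}+\ip{A(\eta U)-\mu}{(1-\theta_\infty)G}+a(\eta U,\theta_\infty G).
\]
Fix an integer $\sigma>\max(2s+d/2,\,n+1)$. The last two terms are $O(\|G\|_{-\sigma})$: the first because $A(\eta U)-\mu$ is smooth on $B_{1/2}$, and the second by \eqref{negative}. With \eqref{small}, we conclude that $\|G\|_{-\sigma}\ge cj^{-\lambda_1}$.

Choose $g$ with $\|g\|_\sigma=1$ and $\ip gG\ge cj^{-\lambda_1}$. There is $g_0$, in a bounded subset of a fixed finite dimensional subspace of $C_c^\infty(\Omega)$, with $g-g_0\perp\Pi$. By \eqref{z2}, $\ip{g_0}G=O(j^{-s})=o(j^{-\lambda_1})$. Solve $Af=g-g_0$ with $\|f\|_{\sigma+2s}\le C$, and use \eqref{green}. After renaming $j$ as $J$ and normalizing, we have for every large $J$ a function $f$ with
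\begin{equation}\label{lower}
\|f\|_{C^\sigma(B_{10})}\le1,\qquad|\mathcal E_J(f_J)|\ge cJ^{-\lambda_1},\qquad\text{where }f_J=f(\cdot/J).
\end{equation}

\medskip\noindent\textbf{Step 2: small Lebesgue constants would force a smaller error.}
Suppose that $L_j\le Cj^{(d-3)/2-3t}$ for all $j\ge j_0$, where $j_0$ is large and fixed. Subtract from $f$ its Taylor polynomial of degree $n$ at $0$; this changes no interpolation error. Then for $j\le J$ the function $f_J(j\,\cdot)$ has norm at most $C(j/J)^{n+1}$ in $C^\sigma(B_{10})$. In particular $|\mathcal E_{j_0}(f_J)|\le CJ^{-n-1}$.

Let $u_j=f_J-I_{Z_j}f_J$. The spline spaces are nested, so $u_j-u_{j+1}=I_{Z_{j+1}}u_j$. Hence
\[
|\mathcal E_j(f_J)-\mathcal E_{j+1}(f_J)|\le L_{j+1}\max_{Z_{j+1}\setminus Z_j}|u_j| .
\]
To bound the maximum, multiply $f_J(j\,\cdot)$ by a fixed cutoff supported in $B_{10}$ and equal to $1$ on $B_6$, and call the result $\tilde f$. Then $\|A\tilde f\|_\infty\le C(j/J)^{n+1}$. The error $\tilde f-I_{Z_j/j}\tilde f$ has source $A\tilde f$, has $H^s$ norm at most $C(j/J)^{n+1}$, and equals $u_j(j\,\cdot)$ on $B_6$.

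The rescaled new points lie in $(1+1/j)\Omega\setminus B_1$. The set $Z_j/j$ has mesh norm $O(1/j)$ in $(1+1/j)\Omega$, and the boundaries of these domains are uniformly $C^1$ outside $B_{1/2}$. By Proposition~\ref{liouville}(b), Lemma~\ref{morrey} applies with $R=1/2$ and $\lambda=s-t$. It gives $|u_j|\le Cj^{t-s}(j/J)^{n+1}$ on $Z_{j+1}\setminus Z_j$. Summing over $j$,
\[
|\mathcal E_J(f_J)|\le CJ^{-n-1}+C\sum_{j_0\le j<J}j^{-1-\lambda_0-2t}(j/J)^{n+1}\le CJ^{-\lambda_0-2t}.
\]
Since $\lambda_1<\lambda_0+t$, this contradicts \eqref{lower} for large $J$.

Therefore $L_j/j^{(d-3)/2-3t}$ is unbounded. Let $\Xi_j$ be the image of $Z_j/j$ under the dilation that carries $\Omega'$ back to $\Omega$. Its mesh norm and its separation are both comparable to $1/j$, and $L(\Xi_j)\ge L_j$ because $x\in\Omega'$. A subsequence has the stated property.
\end{proof}

\begin{remark}\rm
By the uniform boundedness principle, when $\varepsilon<1/2$ there is a continuous function on $\overline\Omega$ whose interpolants on the sets $\Xi_j$ are unbounded. In cases (i)--(iii) of Theorem~\ref{main}, by contrast, quasi-uniform interpolation converges uniformly for every continuous function, since it does so for smooth ones by \eqref{green}. We have proved the lower bound only for surface splines, because the argument uses dilation invariance. We do not claim that the power $\rho^s$ is optimal.
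\end{remark}

\end{document}
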